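\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{~$\Box$}

\begin{document}
\title{The Bramson shift and the Brunet--Derrida law for the gaps\\ at the tip of a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean distance $g_n$ between the $n$-th and the $(n+1)$-th particles at the tip of a branching random walk, in the long time limit. Brunet and Derrida predicted in 2009 that $g_n=1/n-1/(n\log n)+\dots$ for the branching Brownian motion, and that this law is universal. We prove both predictions. The result covers non-lattice branching random walks under a moment condition and an aperiodicity condition. For the binary branching Brownian motion we also show that the sequences $g_n$ and $1/n-g_n$ are completely monotone. Following Mytnik, Roquejoffre and Ryzhik, we study the extremal process through the Bramson shift of small initial conditions. We control this shift for a general branching mechanism by an $L^1$-contraction argument, and pass to individual gaps by an anti-concentration estimate and a Tauberian lemma.
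\end{abstract}

\section{Introduction}

\subsection*{Branching random walks and the Fisher-KPP equation}

A branching random walk (BRW) starts with one particle at the origin. At each integer time, every particle is replaced by a random number $L\ge0$ of children, displaced from their parent by $V_1,\dots,V_L$. Different particles reproduce independently and with the same law, but the displacements of siblings may be dependent. We write $|z|=t$ if the particle $z$ belongs to generation $t$, and denote its position by $V(z)$. The size of generation $t$ is $L_t$, and its ordered positions are $X_1(t)\le X_2(t)\le\dots$. We use the standard normalization
\be\tag{A1}
\E L>1,\qquad \E\sum_i e^{-V_i}=1,\qquad \E\sum_i V_ie^{-V_i}=0,
\ee
and assume that
\begin{gather}
\E\Big[\Big(\sum_i\big(1+e^{-(1+\beta)V_i}\big)\Big)^{1+\beta}\Big]<\infty\quad\hbox{for some $\beta\in(0,1]$},\tag{A2}\\
\hbox{no set $a+b\Z$ contains all $V_i$ almost surely},\tag{A3}\\
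\hbox{with positive probability, the leftmost child is unique and lies in $(-\infty,0)$}.\tag{A4}
\end{gather}

The main example is the binary branching Brownian motion (BBM), with branching rate $1$ and variance $2t$. If $x_k(t)$ are its particles, then the points $2t-x_k(t)$, at integer times, form a BRW that satisfies (A1)--(A4). After a linear change of variables, so does any supercritical BBM whose offspring law has a moment of order larger than one. Another example is a walk with $K\ge2$ children that make independent non-lattice steps distributed as $\xi$. Suppose that $v(\gamma)=\gamma^{-1}\log(K\E e^{\gamma\xi})$ attains its minimum over $\gamma>0$ at an interior point $\gamma_0$ of its domain. Then $V_i=\gamma_0(v(\gamma_0)-\xi_i)$ satisfy (A1)--(A4).

For a function $u:\R\to[0,1]$, let us set
\be\label{F}
Fu(x)=1-\E\prod_{i}\big(1-u(x+V_i)\big).
\ee
The solution to $u_{t+1}=Fu_t$ with the initial condition $u_0=\phi$ is
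\be\label{mckean}
u_t(x)=1-\E\prod_{|z|=t}\big(1-\phi(x+V(z))\big).
\ee
For the binary BBM, this is McKean's formula \cite{McK}: we have $u_t(x)=u(t,x+2t)$, where
\be\label{kpp}
\partial_tu=\partial_x^2u+u-u^2,\qquad u(0,x)=\phi(x).
\ee
Thus, (\ref{F}) plays the role of the Fisher-KPP equation for a general BRW.

\subsection*{The gaps in the extremal process and the Bramson shift}

Let $m(t)=\frac32\log(t+1)$. A\"\i d\'ekon \cite{Aid} extended the results of Bramson \cite{Bramson} and Lalley and Sellke \cite{LS} by showing that $X_1(t)-m(t)$ converges in law on the event of survival. He also proved that, for all $y\ge0$ and all $t$,
\be\label{tails}
\P[X_1(t)\le m(t)-y]\le C(1+y)e^{-y},\qquad \P[V(z)\le -y\hbox{ for some }z]\le e^{-y}.
\ee
The limit of the whole configuration was found in \cite{ABBS,ABK} for the BBM, and by Madaule \cite[Theorem 1.1]{Mad} for the BRW. The hypotheses of \cite{Aid,Mad} follow from (A1)--(A3). Let $Z$ be the limit of the derivative martingale $\sum_{|z|=t}V(z)e^{-V(z)}$, which is positive on survival. Then, conditionally on survival,
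\be\label{madaule}
\sum_{|z|=t}\delta_{V(z)-m(t)}\Rightarrow\cX=\sum_{n\ge1}\delta_{\chi_n},\qquad\chi_1\le\chi_2\le\dots,
\ee
in the vague topology. Here, $\cX$ is the translate by $-\log Z$ of a point process $Y$ that is independent of $Z$. One obtains $Y$ from a Poisson process of intensity $c_*e^xdx$ by replacing each atom $x$ by an independent copy of $x+\mathcal D$, where $\mathcal D$ is a point process on $[0,\infty)$.

We define, for $\phi:\R\to[0,1]$,
\be\label{Psi}
\Psi[\phi]=-\log\E\prod_{y\in Y}(1-\phi(y))
=c_*\int_\R\E\Big[1-\prod_{d\in\mathcal D}(1-\phi(x+d))\Big]e^xdx.
\ee
Let $\cC$ be the set of non-increasing functions $\phi:\R\to[0,1]$, $\phi\not\equiv0$, that vanish for large $x$. For $\phi\in\cC$ we have $0<\Psi[\phi]<\infty$ and $\Psi[\phi(\cdot+a)]=e^{-a}\Psi[\phi]$. As $\cX$ almost surely avoids any given countable set, (\ref{mckean}), (\ref{tails}) and (\ref{madaule}) give
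\be\label{shift}
u_t(x-m(t))\to U(x-\log\Psi[\phi])\ \hbox{ as $t\to+\infty$},\qquad U(x)=1-\E\big[e^{-Ze^{-x}}\big].
\ee
In other words, $-\log\Psi[\phi]$ is the Bramson shift of $\phi$.

We are interested in the mean gaps
\[
g_n=\E[\chi_{n+1}-\chi_n].
\]
For a Poisson process of intensity $e^xdx$, they are equal to $1/n$. Brunet and Derrida \cite{BD1} observed that the generating function of $g_n$ is the delay of a front that starts from a step of height $1-\lambda$. With the notation $\Psi(\eps)=\Psi[\eps\one_{(-\infty,0]}]$, their identity is
\be\label{gf}
\sum_{n\ge1}g_n\lambda^n=\log\Psi(1)-\log\Psi(1-\lambda),\qquad 0\le\lambda<1.
\ee
From a formal computation of this delay for $\lambda\uparrow1$, they predicted for the BBM that
\be\label{BD}
g_n\simeq\frac1n-\frac1{n\log n}+\dots,
\ee
see \cite[(17)]{BD1} and \cite[Section 4.1]{BD2}. They also argued that (\ref{BD}) should hold for general branching random walks, up to the scale factor $\gamma_0$, which is equal to one under (A1).

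Two other predictions of \cite{BD2} concern the density of $\cX$ and the tail of $\chi_2-\chi_1$. They were confirmed for the BBM by Cortines, Hartung and Louidor \cite{CHL}. The first result was strengthened in \cite{MRR,HLW}, and the second in \cite{BBGMRR}. The finest of these results on the density locates $\chi_n$ up to a random error of order $1/\log n$, which is much larger than a gap. To the best of our knowledge, (\ref{BD}) has remained open, even for the binary BBM.

\subsection*{The Bramson shift of a small step}

Our starting point is the idea of Mytnik, Roquejoffre and Ryzhik \cite{MRR}. They obtained the fluctuations of $\cX$ far from its tip from a precise expansion of the Bramson shift for small initial conditions in (\ref{kpp}). We need the following version of such an expansion for a general BRW.

\begin{prop}\label{prop-shift}
Assume (A1)--(A3). There exists $c_0>0$ so that, as $\eps\downarrow0$,
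\be\label{exp1}
\frac{\Psi(\eps)}\eps=c_0\big(\log\eps^{-1}+2\log\log\eps^{-1}\big)+O(1),
\ee
and, for each fixed $\alpha>1$,
\be\label{exp2}
\frac{\Psi(\eps)}\eps-\frac{\Psi(\alpha\eps)}{\alpha\eps}\to c_0\log\alpha.
\ee
\end{prop}

For the binary BBM, this is contained in \cite{MRR}. The proof there uses self-similar variables and explicit barriers for (\ref{kpp}). We keep its main device, the balance of the first moment of $e^xu$, but estimate the nonlinear term in a different way.

Proposition~\ref{prop-shift} does not by itself imply (\ref{BD}). For example, if children are always born in pairs at the same site, then the proposition applies, but $g_n=0$ for all odd $n$. This is why a condition such as (A4) is needed. To state the missing local information, let $N(x)=Y((-\infty,x])$. By (\ref{Psi}), this is a compound Poisson random variable:
\be\label{nu}
\E\big[(1-\eps)^{N(x)}\big]=e^{-e^x\Psi(\eps)},\qquad\Psi(\eps)=\sum_{k\ge1}\nu_k\big(1-(1-\eps)^k\big).
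\ee
Here, $\nu_k=c_*\int\P[\mathcal D([0,-x])=k]e^xdx$ is the mean number of clusters with exactly $k$ points in $(-\infty,0]$.

\begin{prop}\label{prop-local}
Assume (A1)--(A4). Then $\gcd\{k:\nu_k>0\}=1$, and there exists $\delta>0$ so that $\nu_k\le Ck^{-1-\delta}$ for all $k\ge1$.
\end{prop}

\subsection*{The asymptotics of the mean gaps}

The main result of this paper is the Brunet--Derrida law, together with its universality.

\begin{thm}\label{thm-main}
Assume (A1)--(A4). Then, as $n\to+\infty$,
\be\label{main}
g_n=\frac1n-\frac1{n\log n}+o\Big(\frac1{n\log n}\Big).
\ee
In addition, there exists $C_*\in\R$ so that
\be\label{main2}
\E[\chi_n-\chi_1]=\log n-\log\log n+C_*-\frac{2\log\log n}{\log n}+O\Big(\frac1{\log n}\Big).
\ee
\end{thm}

In \cite{BD1}, the average is taken before the limit $t\to+\infty$. Lemma~\ref{lem-means} shows that this gives the same numbers $g_n$ for the binary BBM, and for any BRW as above with no deaths and with an exponential moment on the right. For the binary BBM we also have a statement valid for every $n$.

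\begin{thm}\label{thm-cm}
For the binary BBM, there exists a measurable $\omega:(0,1)\to[0,1]$ so that
\be\label{cm}
g_n=\int_0^1p^{n-1}\omega(p)dp\quad\hbox{for all $n\ge1$}.
\ee
In particular, $g_n$ and $1/n-g_n$ are completely monotone, and $0<g_{n+1}<g_n<1/n$ for all $n\ge1$.
\end{thm}

This agrees with the numerical values $0.496$, $0.303$, $0.219$, $0.172$, $0.142$, $0.121$ found in \cite{BD1} for $g_1,\dots,g_6$.

In Section~\ref{sec-prob} we deduce Theorem~\ref{thm-main} from the two propositions and a Tauberian lemma, and prove Theorem~\ref{thm-cm}. Section~\ref{sec-mass} expresses the Bramson shift through the mass absorbed by the nonlinearity. Propositions~\ref{prop-shift} and~\ref{prop-local} are proved in Sections~\ref{sec-shift} and~\ref{sec-local}, and two auxiliary lemmas in Section~\ref{sec-aux}. The appendix deals with the mean gaps at finite times. The letters $C$ and $c$ stand for positive constants that may depend on the law of the BRW and may differ between formulas.

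\section{The proofs of the results on the gaps}\label{sec-prob}

\subsection*{The generating function}

Let us first check (\ref{gf}). The processes $\cX$ and $Y$ have the same gaps, and the $n$-th gap is the length of the set $\{x:N(x)=n\}$. Hence, (\ref{nu}) and the Frullani integral give
\[
\sum_{n\ge1}g_n\lambda^n=\int_\R\big(e^{-e^x\Psi(1-\lambda)}-e^{-e^x\Psi(1)}\big)dx=\log\frac{\Psi(1)}{\Psi(1-\lambda)}.
\]
We set
\[
\bar\nu_k=\sum_{j>k}\nu_j,\qquad H(\lambda)=\sum_{k\ge0}\bar\nu_k\lambda^k=\frac{\Psi(1-\lambda)}{1-\lambda},\qquad h_n=\frac1n-g_n,
\]
so that (\ref{gf}) becomes
\be\label{logH}
\sum_{n\ge1}h_n\lambda^n=\log\frac{H(\lambda)}{H(0)}.
\ee
The next lemma is proved in Section~\ref{sec-taub}.

\begin{lemma}\label{lem-taub}
Let $\nu_k\ge0$ satisfy the conclusions of Proposition~\ref{prop-local}, and assume that $k\bar\nu_k\to c_0>0$. Then the coefficients defined by (\ref{logH}) satisfy $h_n\sim1/(n\log n)$.
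\end{lemma}

\subsection*{Proof of Theorem~\ref{thm-main}}

As $H$ is convex on $[0,1)$, we have, for $\alpha>1$,
\[
(\alpha-1)\eps H'(1-\alpha\eps)\le H(1-\eps)-H(1-\alpha\eps)\le(\alpha-1)\eps H'(1-\eps).
\]
The middle term tends to $c_0\log\alpha$ by (\ref{exp2}). Letting $\eps\downarrow0$ and then $\alpha\downarrow1$, we see that $\eps H'(1-\eps)\to c_0$. Karamata's Tauberian theorem \cite[Section 1.7]{BGT} gives $\sum_{k\le n}k\bar\nu_k\sim c_0n$. Since $\bar\nu_k$ is non-increasing, the sums over $n<k\le\alpha n$ and over $n/\alpha<k\le n$ yield, respectively,
\[
\liminf_{n\to\infty}n\bar\nu_n\ge\frac{2c_0}{1+\alpha},\qquad\limsup_{n\to\infty}n\bar\nu_n\le\frac{2c_0}{1+\alpha^{-1}}.
\]
Therefore, $n\bar\nu_n\to c_0$, and (\ref{main}) follows from Proposition~\ref{prop-local} and Lemma~\ref{lem-taub}.

Next, (\ref{main}) and (\ref{logH}) imply that
\[
\Big|\sum_{k<n}h_k-\log\frac{H(1-1/n)}{H(0)}\Big|\le\frac1n\sum_{k<n}k|h_k|+\sum_{k\ge n}|h_k|e^{-k/n}\le\frac C{\log n}.
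\]
By (\ref{exp1}), we have $H(1-1/n)=c_0(\log n+2\log\log n)+O(1)$. Summing $g_k=1/k-h_k$ over $k<n$ gives (\ref{main2}).\qed

\subsection*{Proof of Theorem~\ref{thm-cm}}

A complete Bernstein function is a non-negative function on $(0,\infty)$ that extends holomorphically to $\mathbb C\setminus(-\infty,0]$, with a non-negative imaginary part in the upper half-plane. Such functions are non-decreasing and concave, and the class is closed under pointwise limits. Each of them, other than zero, has the form
\be\label{cbf}
\log f(\eps)=\mathrm{const}+\int_0^\infty\Big(\frac s{1+s^2}-\frac1{\eps+s}\Big)\tilde\omega(s)ds,\qquad0\le\tilde\omega\le1.
\ee
These facts can be found in \cite[Chapters 6 and 7]{SSV}.

Let $u(t,x;\eps)$ solve (\ref{kpp}) with $\phi=\eps\one_{(-\infty,0]}$ and a complex $\eps$. For $\eps>0$ the solution is global and non-negative. For $\eps\notin\R$ we use an invariant convex set, in the spirit of \cite{Wein}. Choose $a\in\R$ so that the function $G(\zeta)=|\zeta|^2-\mathrm{Re}\,\zeta-a\,\mathrm{Im}\,\zeta$ vanishes at $\zeta=\eps$. A direct computation gives
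\[
(\partial_t-\partial_x^2)G(u)=(1-2\,\mathrm{Re}\,u)G(u)-2|\partial_xu|^2,\qquad
(\partial_t-\partial_x^2)\,\mathrm{Im}\,u=(1-2\,\mathrm{Re}\,u)\,\mathrm{Im}\,u.
\]
As $G(u)=0$ at $t=0$, the maximum principle keeps $u$ in the disc $\{G\le0\}$, so that the solution is global. It depends holomorphically on $\eps$, by the Picard iteration. The second equation shows that $\mathrm{Im}\,u\ge0$ if $\mathrm{Im}\,\eps>0$. Thus, $u(t,x;\cdot)$ is a complete Bernstein function.

For the BBM, $U$ is a traveling wave of minimal speed, and $U(x)\sim Cxe^{-x}$ as $x\to+\infty$, see \cite{LS}. Hence, (\ref{shift}) gives
\[
\Psi(\eps)=\lim_{x\to+\infty}\lim_{t\to+\infty}\frac{u(t,x+2t-m(t);\eps)}{U(x)},\qquad0<\eps\le1.
\]
A sequence of non-negative concave functions on $(0,\infty)$ that converges on $(0,1]$ has a subsequence that converges everywhere. Applying this to each of the two limits, we see that $\Psi$ agrees on $(0,1]$ with a complete Bernstein function. Inserting (\ref{cbf}) into (\ref{gf}) and expanding in $\lambda$, we obtain
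\[
g_n=\int_0^\infty(1+s)^{-n-1}\tilde\omega(s)ds,
\]
which is (\ref{cm}) with $p=1/(1+s)$. By (\ref{main}), neither $\omega$ nor $1-\omega$ vanishes almost everywhere. This gives the strict inequalities.\qed

\section{The Bramson shift and the absorbed mass}\label{sec-mass}

\subsection*{The linear problem}

Let $S_n$ be the random walk with $S_0=0$ and $\E f(S_1)=\E\sum_ie^{-V_i}f(V_i)$. It is centered and non-lattice, with a variance $\sigma^2\in(0,\infty)$. The function $\psi(r)=\E e^{rS_1}$ is finite on $[-\beta,1]$, and $\log\psi(r)\sim\sigma^2r^2/2$ as $r\to0$. If $z_i$ is the ancestor of $z$ in generation $i$, the many-to-one formula says that
\be\label{m21}
\E\sum_{|z|=t}f(V(z_1),\dots,V(z_t))=\E\big[e^{S_t}f(S_1,\dots,S_t)\big].
\ee
We will use the classical bounds
\be\label{rw}
\P\Big[\max_{i\le n}S_i\le h\Big]\le\frac{C(1+h)}{\sqrt n},\qquad\sup_y\P\big[S_n\in[y,y+1]\big]\le\frac C{\sqrt n},
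\ee
valid for $h\ge0$ and $n\ge1$, see \cite[Section 2]{Aid} and \cite[Chapter III]{Petrov}.

We split $F$ into its linear part and an absorption term:
\[
F=M-Q,\qquad Mu(x)=\E\sum_iu(x+V_i),
\]
and use the norm $\|u\|=\int e^x|u(x)|dx$. If $v=e^xu$, then
\be\label{P}
e^xMu(x)=Pv(x):=\E v(x+S_1).
\ee
Thus, $M$ preserves both the mass $\int e^xu$ and the first moment $\int xe^xu$.

\begin{lemma}\label{lem-basic}
(i) The maps $F$ and $Q$ are non-negative and order preserving, and
\be\label{contr}
\|Fu-F\tilde u\|+\|Qu-Q\tilde u\|\le\|u-\tilde u\|.
\ee
(ii) Let $\theta=(1+\beta/2)/(1+\beta)<1$. If $0\le u(x)\le\min(1,Ke^{-\theta x})$ for all $x$, then $e^xQu(x)\le C_Ke^{-\beta|x|/2}$.
\end{lemma}
{\bf Proof.} The function $1-\prod_i(1-a_i)$ vanishes at the origin, and its partial derivatives on $[0,1]^L$ lie in $[0,1]$. This gives the first claim. For (\ref{contr}) we argue as Crandall and Tartar \cite{CT}. With $u^+=\max(u,\tilde u)$ and $u^-=\min(u,\tilde u)$, we have
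\[
|Fu-F\tilde u|+|Qu-Q\tilde u|\le(Fu^+-Fu^-)+(Qu^+-Qu^-)=M|u-\tilde u|,
\]
and it remains to integrate against $e^x$.

For (ii), note that $\sum a_i-1+\prod(1-a_i)$ is bounded by $\sum a_i$ and by $(\sum a_i)^2$, and therefore by $(\sum a_i)^{1+\beta}$. By (A2), this gives $Qu(x)\le C_Ke^{-(1+\beta/2)x}$, which suffices for $x\ge0$. For $x<0$ we use $Qu\le\E L$.\qed

\subsection*{An exact formula for the shift}

Given $\phi\in\cC$ and $u_t=F^t\phi$, we define the densities of the mass absorbed at the time $t$, and over all times:
\[
\kappa_t(x)=e^xQu_t(x),\qquad\kappa(x)=\sum_{t\ge0}\kappa_t(x).
\]
The next identity is our version of the first moment balance in \cite{MRR}. Its proof adapts the exponential moment relation of Berestycki, Brunet and Derrida \cite{BBD}.

\begin{prop}\label{prop-id}
There exists $c_0>0$ so that for all $\phi\in\cC$ we have $\int\kappa=\|\phi\|$, $\int|x|\kappa<\infty$ and
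\be\label{id}
\Psi[\phi]=c_0\Big(\int_\R xe^x\phi(x)dx-\int_\R x\kappa(x)dx\Big).
\ee
Moreover, $\Psi[F^s\phi]=\Psi[\phi]$ for all integers $s\ge1$.
\end{prop}
{\bf Proof.} The constants $C$ in this proof may depend on $\phi$. By (\ref{mckean}) and (\ref{tails}), we have $u_t(x-m(t))\le Ce^{-\theta x}$ for all $t$ and $x$. As $Q$ commutes with translations, Lemma~\ref{lem-basic}(ii) gives
\be\label{kbound}
\kappa_t(x)\le C(t+1)^{-3/2}e^{-\beta|x+m(t)|/2}.
\ee
It follows from (\ref{shift}), (\ref{kbound}) and the dominated convergence theorem that
\be\label{krate}
(t+1)^{3/2}\int\kappa_t\to\|QU\|\,\Psi[\phi].
\ee
Here, $\|QU\|$ is finite. It is positive because $U>0$ and $\P[L\ge2]>0$. As $\beta\le1$, we also deduce from (\ref{kbound}) that
\be\label{kmom}
\int|x|e^{\beta|x|/4}\kappa(x)dx\le C\sum_{t\ge0}(t+1)^{-9/8}\log(t+2)<\infty.
\ee

Let $0<r\le\beta/4$. The numbers $I_t=\int e^{(1-r)x}u_t(x)dx$ are bounded, since $u_t\le1$ and $\|u_t\|\le\|\phi\|$. They satisfy $I_{t+1}=\psi(r)I_t-\int e^{-rx}\kappa_t$. As $\psi(r)>1$, we obtain
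\be\label{bbd}
I_0=\sum_{t\ge0}\psi(r)^{-t-1}\int e^{-rx}\kappa_t
=\int\kappa-\sum_{t\ge0}\big(1-\psi(r)^{-t-1}\big)\int\kappa_t+\sum_{t\ge0}\psi(r)^{-t-1}\int(e^{-rx}-1)\kappa_t.
\ee
We now let $r\downarrow0$. The left side is $\|\phi\|-r\int xe^x\phi+o(r)$. By (\ref{kmom}), the last sum is $-r\int x\kappa+o(r)$. For the preceding sum we use (\ref{krate}) and the formula $\int_0^\infty(1-e^{-ht})t^{-3/2}dt=2\sqrt{\pi h}$, with $h=\log\psi(r)$. They show that this sum is $\sigma\sqrt{2\pi}\|QU\|\Psi[\phi]\,r+o(r)$. The terms of order one in (\ref{bbd}) give $\int\kappa=\|\phi\|$. The terms of order $r$ give (\ref{id}), with $c_0=(\sigma\sqrt{2\pi}\|QU\|)^{-1}$.

For the last claim, we apply (\ref{id}) to $u_s\one_{(-\infty,A]}\in\cC$ and let $A\to+\infty$. The density absorbed at the time $t$ increases to $\kappa_{s+t}$, hence
\[
\Psi[u_s]=c_0\Big(\int xe^xu_s-\sum_{t\ge s}\int x\kappa_t\Big).
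\]
As $M$ preserves the first moment, $\int xe^xu_s=\int xe^x\phi-\sum_{t<s}\int x\kappa_t$. Thus, $\Psi[u_s]=\Psi[\phi]$.\qed

\subsection*{An informal argument for Proposition~\ref{prop-shift}}

According to (\ref{id}), $\Psi[\phi]/(c_0\|\phi\|)$ is the mean distance that the mass travels to the left before it is absorbed. Let $\phi$ be a step of height $\eps=e^{-\ell}$. Absorption acts where $u_t$ is of order one, which is near $x=-\ell$. The mass needs a time of order $\ell^2$ to get there, and its density close to an absorbing wall is then of order $\eps\ell^{-2}$. Equating this with $e^x$ puts the wall at $-\ell-2\log\ell$, and suggests (\ref{exp1}). By that time, the random walk has forgotten the shape of the initial condition. Hence, two initial conditions of equal mass should be absorbed at nearly the same places, and only the first term in (\ref{id}) should tell them apart. This suggests (\ref{exp2}).

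\section{The proof of Proposition~\ref{prop-shift}}\label{sec-shift}

In this section, $\eps$ is small, and
\[
\phi=\eps\one_{(-\infty,0]},\qquad\ell=\log\eps^{-1},\qquad b=b_\eps=\ell+2\log\ell,\qquad k_\eps(x)=\eps^{-1}\kappa(x-b).
\]
By Proposition~\ref{prop-id}, $k_\eps$ is a probability density, and
\be\label{ideps}
\frac{\Psi(\eps)}\eps=c_0\Big(b_\eps-1-\int xk_\eps(x)dx\Big).
\ee

\subsection{The location of the absorbed mass}

The following bound, which is uniform in time, is proved in Section~\ref{sec-wall}.

\begin{lemma}\label{lem-wall}
For all small $\eps$, all $t\ge0$ and $x\ge0$, we have $u_t(x-b)\le C(1+x)^2e^{-x}$.
\end{lemma}

As $e^{-b}=\eps\ell^{-2}$, this lemma and Lemma~\ref{lem-basic}(ii) give
\be\label{early}
\kappa_t(x-b)\le C\eps\ell^{-2}e^{-\beta|x|/2}\quad\hbox{for all $t\ge0$ and $x\in\R$}.
\ee
For the late times, we use instead the estimate
\be\label{late}
\sum_{t\ge T}\int\kappa_t\le\|u_T\|\le\frac{C\eps(\ell+\log T)}{\sqrt T},\qquad T\ge1.
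\ee
The first inequality holds because $\int\kappa_t=\|u_t\|-\|u_{t+1}\|$. For the second, take $h>0$. As $u_{t+1}\le\min(Mu_t,1)$, the functions $v_t=e^xu_t$ satisfy
\[
v_{t+1}(x)\le\one(x\ge-h)Pv_t(x)+e^x\one(x<-h).
\]
We iterate this inequality, integrate, and use (\ref{rw}):
\[
\|u_T\|\le\eps\int_{-\infty}^0e^y\,\P[y-S_i\ge-h\hbox{ for }1\le i\le T]dy+Te^{-h}\le\frac{C\eps(1+h)}{\sqrt T}+Te^{-h}.
\]
The choice $h=\ell+\frac32\log T$ gives (\ref{late}).

Now, given $y\ge0$, we take $T=\lceil\ell^2e^{\beta y/4}\rceil$. Using (\ref{early}) for $t<T$ and (\ref{late}) for $t\ge T$, we get
\be\label{tight}
\int_{|x|>y}k_\eps(x)dx\le CT\ell^{-2}e^{-\beta y/2}+\frac{C(\ell+\log T)}{\sqrt T}\le C(1+y)e^{-\beta y/8},
\ee
uniformly in $\eps$. Thus, the integral in (\ref{ideps}) is bounded, and (\ref{exp1}) follows.

\subsection{Two initial conditions with the same mass}

We fix $\alpha>1$ and compare $\phi$ with $\tilde\phi=\alpha\eps\one_{(-\infty,-\log\alpha]}$. Let $\tilde u_t$, $\tilde\kappa_t$ and $\tilde\kappa$ correspond to $\tilde\phi$. As $\tilde\phi$ is a translate of the step of height $\alpha\eps$, we have
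\be\label{transl}
\eps^{-1}\tilde\kappa(x-b_\eps)=k_{\alpha\eps}(x+d_\eps),\qquad d_\eps=\log\alpha+b_{\alpha\eps}-b_\eps\to0\ \hbox{ as $\eps\downarrow0$}.
\ee
Let $T\ge1$ be fixed. By (\ref{early}), applied with $\eps$ and with $\alpha\eps$,
\[
R:=\sum_{t<T}\int(\kappa_t+\tilde\kappa_t)\le CT\eps\ell^{-2}.
\]
Summing (\ref{contr}) over $t\ge T$ gives $\int|\kappa-\tilde\kappa|\le R+\|u_T-\tilde u_T\|$. The Duhamel formula
\[
u_T=M^T\phi-\sum_{t<T}M^{T-1-t}Qu_t
\]
shows that $\|u_T-\tilde u_T\|\le R+\|M^T(\phi-\tilde\phi)\|$. Therefore, by (\ref{P}),
\be\label{tv}
\limsup_{\eps\downarrow0}\frac1\eps\int|\kappa-\tilde\kappa|\le\int|P^Tw|,\qquad w(x)=e^x\big(\one(x\le0)-\alpha\one(x\le-\log\alpha)\big).
\ee
The function $w$ has integral zero. It is classical that the right side of (\ref{tv}) then tends to zero as $T\to+\infty$, and we recall the reason. The operator $P$ is a contraction in $L^1$, and the functions $f$ with $\hat f\in C_c^\infty(\R\setminus\{0\})$ are dense among the $L^1$ functions of integral zero. The characteristic function of $S_1$ is $C^1$, and by (A3) its modulus is less than one away from the origin. Hence, for such $f$, the Fourier transform of $P^Tf$ tends to zero in $H^1(\R)$, and $P^Tf\to0$ in $L^1$.

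We conclude from (\ref{transl}) and (\ref{tv}) that $k_\eps-k_{\alpha\eps}(\cdot+d_\eps)\to0$ in $L^1$. Because of (\ref{tight}), this implies $\int xk_\eps-\int xk_{\alpha\eps}\to0$. As $b_\eps-b_{\alpha\eps}\to\log\alpha$, identity (\ref{ideps}) gives (\ref{exp2}).\qed

\section{The proof of Proposition~\ref{prop-local}}\label{sec-local}

We let the points of $Y$ branch for $s$ more generations. This does not change the law of $N(0)$, but represents it as a sum of many conditionally independent terms. Let
\[
\xi_{s,y}=\#\{z:|z|=s,\ y+V(z)\le0\},\qquad N^*=\sum_{y\in Y}\xi_{s,y},
\]
where each point of $Y$, counted with multiplicity, uses an independent BRW. For $\phi=\eps\one_{(-\infty,0]}$, we have $\E(1-\eps)^{\xi_{s,y}}=1-F^s\phi(y)$. Hence, by Proposition~\ref{prop-id},
\[
\E(1-\eps)^{N^*}=e^{-\Psi[F^s\phi]}=e^{-\Psi(\eps)}.
\]
Thus, $N^*$ has the same compound Poisson law as $N(0)$, for every $s$. In particular,
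\be\label{onejump}
\nu_k\le e^{\Psi(1)}\P[N^*=k].
\ee
We also note that (\ref{nu}) and (\ref{exp1}) give, for all $r>0$ and $x\in\R$,
\be\label{trunc}
\E\min(1,rN(x))\le2\E\big[1-e^{-rN(x)}\big]\le2e^x\Psi(1-e^{-r})\le Ce^xr\log(e+r^{-1}).
\ee

\subsection{Aperiodicity and non-degeneracy}

By (A4), there are $0<x_1<x_2$ so that, with positive probability, one child lies in $(-\infty,-x_2]$ and all others in $(-x_1,\infty)$. Moreover, $\P[\xi_{1,x}\ge1]\le e^{-x}$ by (\ref{tails}). Hence, there exists $p>0$ so that
\be\label{J}
\P[\xi_{1,x}=0]\ge p,\qquad\P[\xi_{1,x}=1]\ge p\qquad\hbox{for all $x\in J:=[x_1,x_2]$}.
\ee
The process $Y$ has a point in $J$ with positive probability. Taking $s=1$, we deduce that the law of $N^*$ charges two consecutive integers. This shows that $\gcd\{k:\nu_k>0\}=1$.

For larger $s$, we will use the bound $\E L_s^{1+\beta}\le(\E L^{1+\beta})^s$, which follows from the Minkowski inequality, and the next lemma.

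\begin{lemma}\label{lem-nondeg}
There exist $\rho>0$ and $C_1>0$ so that, for all large $s$ and all $|y|\le\rho s$,
\[
\max_j\P[\xi_{s,y}=j]\le1-e^{-C_1s}.
\]
\end{lemma}
{\bf Proof.} Let $\zeta$ be the number of particles with $|z|=s-1$ and $y+V(z)\in J$. Conditioning on generation $s-1$ and using (\ref{J}), we get $\P[\xi_{s,y}=j]\le1-p\P[\zeta\ge1]$.

Stone's local limit theorem \cite{Stone} says that $\sigma\sqrt{2\pi n}\,\P[S_n\in J+h]\to|J|$, locally uniformly in $h$. Hence, there are $n_0$ and $q\in(0,1)$ so that
\[
\P[x+S_n\in J+h]\ge q\quad\hbox{for all $x\in J$, $|h|\le1$ and $n_0\le n\le2n_0$}.
\]
We take $\rho=1/(2n_0)$ and cut the $s-1$ steps into $\lfloor(s-1)/n_0\rfloor$ blocks with lengths between $n_0$ and $2n_0$. Starting from a translate of $J$ that contains $y$, we move the target interval toward $J$ by at most one in each block. For large $s$ and $|y|\le\rho s$, this gives $\P[y+S_{s-1}\in J]\ge q^s$. By (\ref{m21}), we have $\E\zeta\ge e^{-\rho s}q^s$. As $\zeta\le L_{s-1}$, the H\"older inequality gives
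\[
\P[\zeta\ge1]^\beta\ge\frac{(\E\zeta)^{1+\beta}}{\E L_{s-1}^{1+\beta}}\ge e^{-Cs},
\]
and the lemma follows.\qed

\subsection{The bound on $\nu_k$}

Let $k$ be large and $s=\lfloor\eta\log k\rfloor$. We fix $\eta>0$ so small that
\[
e^{C_1s}\le k^{\beta/8},\qquad\E L_s^{1+\beta}\le k^{\beta/4}.
\]
Let $I=[-\rho s,\rho s]$, and write $N^*=N_{in}+N_{out}$, according to whether $y\in I$ or not. Then $\P[N^*=k]\le p_1+p_2+p_3$, with
\[
p_1=\P[N_{out}\ge k/2],\quad p_2=\P[N_{in}\ge k/2,\ Y(I)\le k^{\beta/4}],\quad p_3=\P[N^*=k,\ Y(I)>k^{\beta/4}].
\]

\subsubsection*{The distant ancestors}

We fix $\gamma\in(0,\beta)$ so small that $\log\psi(\pm\gamma)\le\gamma\rho/2$. On the event $S_s+y\le0$ we have $e^{S_s}\le e^{-y}e^{\pm\gamma(S_s+y)}$, for both signs. Hence, (\ref{m21}) gives
\[
\E\xi_{s,y}=\E[e^{S_s};\,S_s+y\le0]\le e^{-y-\gamma|y|+\gamma\rho s/2}\le e^{-y-\gamma|y|/2}\quad\hbox{for $y\notin I$}.
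\]
We apply the Markov inequality given $Y$, group the points of $Y$ into the intervals $(j-1,j]$ with $j\in\Z$, and use (\ref{trunc}):
\[
p_1\le\sum_{|j|\ge\rho s-1}\E\min\Big(1,\frac Cke^{-j-\gamma|j|/2}N(j)\Big)
\le\frac Ck\sum_{|j|\ge\rho s-1}e^{-\gamma|j|/2}(\log k+|j|)\le\frac{C\log k}{k^{1+\gamma\rho\eta/2}}.
\]

\subsubsection*{The case of few nearby ancestors}

If $Y(I)\le k^{\beta/4}$, then $N_{in}$ is bounded by a sum of at most $k^{\beta/4}$ copies of $L_s$. The Markov and Minkowski inequalities give
\[
p_2\le(2/k)^{1+\beta}k^{\beta(1+\beta)/4}\,\E L_s^{1+\beta}\le Ck^{-1-\beta/4}.
\]

\subsubsection*{The case of many nearby ancestors}

We use the Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov}: for independent integer-valued random variables $\xi_i$,
\[
\max_j\P\Big[\sum_i\xi_i=j\Big]\le C\Big(\sum_i\big(1-\max_j\P[\xi_i=j]\big)\Big)^{-1/2}.
\]
Let us number the points of $Y$ from left to right, and write $N^*=N'+N''$ for the contributions of the odd and of the even points. Given $Y$, these two variables are independent. If $Y(I)>k^{\beta/4}$, then each of them contains at least $k^{\beta/4}/3$ terms to which Lemma~\ref{lem-nondeg} applies. Hence, each of them takes any given value with conditional probability at most $Ck^{-\beta/16}$. If $N^*=k$, one of them is at least $k/2$, and the value of the other is then prescribed. Therefore,
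\[
p_3\le Ck^{-\beta/16}\big(\P[N'\ge k/2]+\P[N''\ge k/2]\big)\le Ck^{-\beta/16}\,\P[N^*\ge k/2]\le\frac{C\log k}{k^{1+\beta/16}}.
\]
We used (\ref{trunc}) with $x=0$ and $r=2/k$ in the last step. The three bounds and (\ref{onejump}) finish the proof of Proposition~\ref{prop-local}.\qed

\section{Proofs of the auxiliary results}\label{sec-aux}

\subsection{The proof of Lemma~\ref{lem-wall}}\label{sec-wall}

By (\ref{mckean}), we have $u_t(x-b)=\E[1-(1-\eps)^\xi]$, where $\xi$ counts the particles with $|z|=t$ and $x+V(z)\le b$. Formula (\ref{m21}) gives
\[
u_t(x-b)\le\eps\E\xi\le\eps e^{b-x}=\ell^2e^{-x}.
\]
This is enough for $x\ge b/4$.

Let now $0\le x<b/4$. By (\ref{tails}), the probability that $x+V(z)<0$ for some $z$ is at most $e^{-x}$. On the complementary event we use (\ref{m21}) again, and obtain
\be\label{wall1}
u_t(x-b)\le e^{-x}+\ell^2e^{-x}\sum_{j\ge0}e^{-j}q_j,\qquad q_j=\P\Big[x+S_t\in(b-j-1,b-j],\ \min_{i\le t}(x+S_i)\ge0\Big].
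\ee
The terms with $j>b/4$ contribute at most $C\ell^2e^{-b/4}e^{-x}\le Ce^{-x}$. Thus, it suffices to show that
\be\label{wall2}
q_j\le C(1+x)b^{-2}\quad\hbox{for $j\le b/4$}.
\ee

We first note that
\be\label{wall3}
\sup_{n\ge0}\P\big[S_n\in(h-1,h]\big]\le C/h\quad\hbox{for $h\ge2$}.
\ee
For $n\le1$ this follows from the Chebyshev inequality. For $n\ge2$, we split the $n$ steps into two halves. One of the two sums exceeds $h/4$, and the other has to lie in a prescribed unit interval. By the Chebyshev inequality and (\ref{rw}), the probability is at most $C\min(1,n/h^2)n^{-1/2}\le C/h$.

Let $\tau$ be the exit time of $x+S$ from $[0,b/2]$. The gambler's ruin estimates for a centered walk of finite variance \cite[Section 5.1]{LL} give
\[
\P[x+S_\tau>b/2]\le C(1+x)/b,\qquad\E\tau\le Cb^2.
\]
The second bound implies that $\P[x+S_\tau>5b/8]\le\E\tau\cdot\P[S_1>b/8]\le Cb^2e^{-b/8}$. On the event that defines $q_j$, with $j\le b/4$, we have $\tau\le t$ and $x+S_\tau>b/2$. If also $x+S_\tau\le5b/8$, then $S_t-S_\tau$ lies in an interval $(h-1,h]$, where $h\ge b/8$ is determined by $S_\tau$. The strong Markov property and (\ref{wall3}) give
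\[
q_j\le\frac{C(1+x)}b\cdot\frac Cb+Cb^2e^{-b/8},
\]
and (\ref{wall2}) follows.\qed

\subsection{The proof of Lemma~\ref{lem-taub}}\label{sec-taub}

We may assume that $\delta<1/2$. Let $a_k=k\bar\nu_k$ and $A(\lambda)=\sum_ka_k\lambda^k=\lambda H'(\lambda)$. By the assumptions,
\be\label{ak}
a_k\to c_0,\qquad|a_k-a_{k-1}|=|\bar\nu_{k-1}-k\nu_k|\le Ck^{-\delta}.
\ee

\subsubsection*{A lower bound for $H$}

Let $\lambda$ be complex, $|\lambda|<1$, and $K=\lfloor1/|1-\lambda|\rfloor$. We use $|1-\lambda^k|\le k|1-\lambda|$ for $k\le K$, and summation by parts for $k>K$:
\[
\Big|H(\lambda)-\sum_{k\le K}\bar\nu_k\Big|\le|1-\lambda|\sum_{k\le K}a_k+\frac{2\bar\nu_{K+1}}{|1-\lambda|}\le C.
\]
Hence, $H(\lambda)\sim c_0\log(1/|1-\lambda|)$ as $\lambda\to1$ in the disc. The function $(1-\lambda)H(\lambda)=\sum_k\nu_k(1-\lambda^k)$ is continuous on the closed disc. By the aperiodicity of $\nu$, its real part is positive there, except at $\lambda=1$. Therefore,
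\be\label{Hlow}
|H(\lambda)|\ge c\log\Big(e+\frac1{|1-\lambda|}\Big)\quad\hbox{for all $|\lambda|<1$}.
\ee

\subsubsection*{The coefficients of $1/H$}

We write $1/H(\lambda)=\sum_{j\ge0}w_j\lambda^j$, so that $\sum_jjw_j\lambda^j=-A(\lambda)/H(\lambda)^2$. For $n\ge2$, let $\langle\cdot\rangle$ denote the average over the circle $|\lambda|=1-1/n$. The Parseval identity and (\ref{ak}) give
\[
\langle|A|^2\rangle\le Cn,\qquad\langle|1-\lambda|^2|A|^2\rangle\le Cn^{1-2\delta}.
\]
Where $|1-\lambda|\le n^{-\delta/2}$, we have $|H|\ge c\log n$ by (\ref{Hlow}). On the rest of the circle, $|H|\ge c$ and $|A|^2\le n^\delta|1-\lambda|^2|A|^2$. Thus,
\[
\sum_{j\le n}j^2w_j^2\le C\Big\langle\frac{|A|^2}{|H|^4}\Big\rangle\le\frac{Cn}{\log^4n}+Cn^{1-\delta}\le\frac{Cn}{\log^4n}.
\]
The Cauchy--Schwarz inequality, followed by a summation over dyadic blocks, gives
\be\label{w}
\sum_{j\le n}j|w_j|\le\frac{Cn}{\log^2n},\qquad\sum_{n/2<j\le n}|w_j|\le\frac C{\log^2n},\qquad\sum_{j>n}|w_j|\le\frac C{\log n}.
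\ee
The first two bounds imply that
\[
\Big|\sum_{j\le n}w_j-\frac1{H(1-1/n)}\Big|\le\frac1n\sum_{j\le n}j|w_j|+\sum_{j>n}|w_j|e^{-j/n}\le\frac C{\log^2n}.
\]
We deduce that
\be\label{renewal}
\sum_{j\le n}w_j\sim\frac1{c_0\log n},
\ee
which is a case of Erickson's renewal theorem \cite{Erickson}.

\subsubsection*{The end of the proof}

Differentiating (\ref{logH}) gives $\sum_nnh_n\lambda^n=A(\lambda)/H(\lambda)$, so that
\be\label{conv}
nh_n=a_n\sum_{j\le n}w_j+\sum_{j\le n}(a_{n-j}-a_n)w_j.
\ee
By (\ref{ak}) and (\ref{renewal}), the first term is $(1+o(1))/\log n$. The constant $c_0$ cancels here, and this is the reason for the universality of (\ref{main}).

We split the second term into three parts, and use (\ref{ak}) and (\ref{w}). For $j\le n^{\delta/2}$, we have $|a_{n-j}-a_n|\le Cn^{-\delta/2}$, and $\sum_j|w_j|<\infty$. For $n^{\delta/2}<j\le n/2$, the difference $a_{n-j}-a_n$ tends to zero uniformly, and the sum of $|w_j|$ is $O(1/\log n)$. For $n/2<j\le n$, the difference is bounded, and the sum of $|w_j|$ is $O(1/\log^2n)$. Hence, the second term in (\ref{conv}) is $o(1/\log n)$.\qed

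\appendix
\section{Convergence of the mean gaps}

Let $d_n(t)=X_{n+1}(t)-X_n(t)$ if $L_t>n$, and $d_n(t)=0$ otherwise.

\begin{lemma}\label{lem-means}
Assume (A1)--(A3), that $L\ge1$ almost surely, and that $\E\sum_ie^{rV_i}<\infty$ for some $r>0$. Then $\E d_n(t)\to g_n$ as $t\to+\infty$, for each $n\ge1$. For the binary BBM, the limit also holds along real $t$.
\end{lemma}
{\bf Proof.} By (\ref{tails}) and (\ref{madaule}), $d_n(t)$ converges in law to $\chi_{n+1}-\chi_n$. In view of (\ref{tails}), uniform integrability will follow from the bound
\be\label{ui}
\sup_t\P[L_t>n,\ X_{n+1}(t)>m(t)+x]\le C_ne^{-cx}\quad\hbox{for large $x$}.
\ee
Let $s=\lfloor\eta x\rfloor$. If $\eta>0$ is small, then by the Markov inequality, all particles up to generation $s$ lie to the left of $x/2$, except with probability $Ce^{-cx}$. This proves (\ref{ui}) for $t\le s$.

Let $t>s$. The population never decreases, and it increases at each step with conditional probability at least $\P[L\ge2]>0$. Hence, $L_s\ge cs$, except with probability $Ce^{-cx}$. The family $X_1(t)-m(t)$ is tight, and $m$ is increasing. Thus, for large $x$, each particle of generation $s$ to the left of $x/2$ has, with probability at least $1/2$, a descendant to the left of $m(t)+x$ at the time $t$. These events are independent given generation $s$. The probability that at most $n$ of them occur is bounded by $C_ne^{-cx}$, and (\ref{ui}) follows.

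For the binary BBM, the convergence in law holds along real $t$ by \cite{ABBS,ABK}, and the proof of (\ref{ui}) is the same. The first bound in (\ref{tails}) extends to real $t$. Indeed, with a probability bounded from below, the leftmost particle has a descendant at or to the left of its position at the next integer time.\qed

\begin{thebibliography}{99}
\bibitem{Aid} E. A\"\i d\'ekon, Convergence in law of the minimum of a branching random walk, Ann. Probab. 41, 2013, 1362--1426.
\bibitem{ABBS} E. A\"\i d\'ekon, J. Berestycki, \'E. Brunet and Z. Shi, Branching Brownian motion seen from its tip, Probab. Theory Related Fields 157, 2013, 405--451.
\bibitem{ABK} L.-P. Arguin, A. Bovier and N. Kistler, The extremal process of branching Brownian motion, Probab. Theory Related Fields 157, 2013, 535--574.
\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida, A new approach to computing the asymptotics of the position of Fisher-KPP fronts, EPL 122, 2018, 10001.
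\bibitem{BBGMRR} J. Berestycki, \'E. Brunet, C. Graham, L. Mytnik, J.-M. Roquejoffre and L. Ryzhik, The distance between the two BBM leaders, Nonlinearity 35, 2022, 1558--1609.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, Regular Variation, Cambridge University Press, 1987.
\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. 44, 1983, no. 285.
\bibitem{BD1} \'E. Brunet and B. Derrida, Statistics at the tip of a branching random walk and the delay of traveling waves, EPL 87, 2009, 60010.
\bibitem{BD2} \'E. Brunet and B. Derrida, A branching random walk seen from the tip, J. Stat. Phys. 143, 2011, 420--446.
\bibitem{CHL} A. Cortines, L. Hartung and O. Louidor, The structure of extreme level sets in branching Brownian motion, Ann. Probab. 47, 2019, 2257--2302.
\bibitem{CT} M. G. Crandall and L. Tartar, Some relations between nonexpansive and order preserving mappings, Proc. Amer. Math. Soc. 78, 1980, 385--390.
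\bibitem{Erickson} K. B. Erickson, Strong renewal theorems with infinite mean, Trans. Amer. Math. Soc. 151, 1970, 263--291.
\bibitem{HLW} L. Hartung, O. Louidor and T. Wu, On the growth of the extremal and cluster level sets in branching Brownian motion, arXiv:2405.17634.
\bibitem{LS} S. P. Lalley and T. Sellke, A conditional limit theorem for the frontier of a branching Brownian motion, Ann. Probab. 15, 1987, 1052--1061.
\bibitem{LL} G. F. Lawler and V. Limic, Random Walk: A Modern Introduction, Cambridge University Press, 2010.
\bibitem{Mad} T. Madaule, Convergence in law for the branching random walk seen from its tip, J. Theoret. Probab. 30, 2017, 27--63.
\bibitem{McK} H. P. McKean, Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov, Comm. Pure Appl. Math. 28, 1975, 323--331.
\bibitem{MRR} L. Mytnik, J.-M. Roquejoffre and L. Ryzhik, Fisher-KPP equation with small data and the extremal process of branching Brownian motion, Adv. Math. 396, 2022, 108106; arXiv:2009.02042.
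\bibitem{Petrov} V. V. Petrov, Sums of Independent Random Variables, Springer, 1975.
\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, Bernstein Functions: Theory and Applications, 2nd edition, De Gruyter, 2012.
\bibitem{Stone} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, Ann. Math. Statist. 36, 1965, 546--551.
\bibitem{Wein} H. F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, Rend. Mat. 8, 1975, 295--310.
\end{thebibliography}

\end{document}
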